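\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\id{{\rm id}}
\def\dd{\mathsf{d}}
\def\eps{\varepsilon}
\newcommand{\nm}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Surface Order Large Deviations for SPDEs with Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transport noise carried by frequencies of order $n$ produces an eddy viscosity as $n\to\infty$. For this noise the known large deviation principle is degenerate. We prove that the true speed of large deviations is $n^{d+1}$, for stochastic transport equations on $\T^d$, $d\ge2$, and for 2D Euler equations with bounded vorticity. This is one power of $n$ less than the size of typical fluctuations suggests. The probability that the solution ignores the eddy viscosity and follows the inviscid dynamics lies between $\exp(-Cn^{d+1})$ and $\exp(-cn^{d+1})$. Every other deviation compatible with incompressible transport has probability $\exp(-n^{d+1+o(1)})$. The upper bound rests on an estimate of the energy spectrum. The lower bounds rest on a multiscale time reversal argument, which builds impermeable walls out of the noise at a bounded cost per unit area and time.
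\end{abstract}

\tableofcontents

\section{Introduction}

Consider on $\T^d=\R^d/\Z^d$, $d\geq2$, the equation
\begin{equation}\label{spde}
\d f^n+u^n\cdot\nabla f^n\,\d t+\circ\,\d W^n\cdot\nabla f^n=0,\qquad f^n|_{t=0}=f_0 .
\end{equation}
The velocity $u^n$ is divergence free, and is either prescribed or determined by $f^n$. The noise $W^n$ is Brownian in time, divergence free in space, and has frequencies of order $n$. It is known \cite{Gal,FGL21} that $f^n$ converges in weak topologies to the solution of
\begin{equation}\label{limit}
\partial_t\bar f+\bar u\cdot\nabla\bar f=\Delta\bar f,\qquad \bar f|_{t=0}=f_0 .
\end{equation}
Each $f^n_t$ is a rearrangement of $f_0$, so the viscosity in \eqref{limit} is a purely statistical effect. We ask how likely it is to fail, and in which ways.

Galeati and Luo \cite{GL} answered this for noises with spectrum proportional to $|k|^{-2\alpha}\mathbf 1_{|k|\le n}$, $0<\alpha<d/2$. They proved a large deviation principle (LDP) with speed $n^{d-2\alpha}$, in which deviations are caused by the lowest modes of the noise. They had to leave out noises supported on a shell $n\le|k|\le 2n$, for which their rate function is infinite everywhere except at $\bar f$; see \cite[Remark 1.5]{GL}. Shell noises are the ones with a real separation of scales, and the ones used in \cite{FL} to control blow-up for the 3D Navier--Stokes equations. In this paper we find their speed of large deviations.

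There are two natural guesses. The first is $n^d$, the number of active modes. The second is $n^{d+2}$, the number of space-time cells of size $n^{-1}$ and duration $n^{-2}$, on which the noise moves the fluid by one correlation length. Typical fluctuations have variance $n^{-d-2}$, which supports the second guess.

Both are wrong, because it is enough to act on a portion of space-time of codimension one. If the noise behaves atypically on the $n^{d-1}$ cells along a hypersurface, for all of the $n^2$ time steps, it can turn that hypersurface into a wall and block diffusion. If it behaves atypically on all $n^d$ cells for $n$ time steps, it can carry the fluid over a macroscopic distance. Each scenario involves $n^{d+1}$ cells.

The difficulty is to make these scenarios cheap. A wall must leak less than $1/n$ per cell and per step. Forcing a white-in-time noise to be that small would cost a positive power of $n$ per cell. Instead we let the noise be of normal size, and make it undo its own action on a hierarchy of time scales.

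\subsection{Structure of the noise}

Fix a Riemann integrable function $\vartheta:[0,\infty)\to[0,\infty)$ with compact support, such that
\begin{equation}\label{theta}
\vartheta(r)\lesssim r\quad\text{for all }r,\qquad \inf_{r\in I}\vartheta(r)>0\quad\text{for some open interval }I\subset(0,\infty).
\end{equation}
Let $P_k$ be the orthogonal projection of $\R^d$ onto $k^\perp$. For large $n$, let $W^n$ be the Wiener process on $L^2(\T^d;\R^d)$ whose covariance is the Fourier multiplier
\begin{equation}\label{qn}
q_n(k)P_k,\qquad q_n(k)=c_n\,\vartheta(|k|/n)^2,\qquad \sum_{k\neq0}q_n(k)P_k=2\,{\rm Id}.
\end{equation}
By symmetry the sum is a multiple of the identity, so the last condition defines $c_n$, and $c_n\sim n^{-d}$. The choice $\vartheta(r)=r^{-\alpha}\mathbf 1_{[1,2]}(r)$ gives the noise of \cite{FL} and \cite[Remark 1.5]{GL}. The It\^o form of \eqref{spde} is
\begin{equation}\label{ito}
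\d f^n+u^n\cdot\nabla f^n\,\d t+\d W^n\cdot\nabla f^n=\Delta f^n\,\d t .
\end{equation}

\subsection{Main results}

We fix $f_0\in L^\infty(\T^d)$, a time $T>0$ and an exponent $s>0$.

\subsubsection{Stochastic transport equations}

Let $u^n=b$ be a smooth, time independent, divergence free field. Denote by $f^{\rm inv}$ the solution of \eqref{spde} without noise.

\begin{theorem}\label{thm1}
For every $\delta>0$ there are $c,C>0$ such that, for all large $n$,
\begin{align}
\P\big(\|f^n-\bar f\|_{C^0H^{-s}}\ge\delta\big)&\le\exp(-c\,n^{d+1}),\label{upper}\\
\P\big(\|f^n-f^{\rm inv}\|_{C^0L^2}<\delta\big)&\ge\exp(-C\,n^{d+1}).\label{lower}
\end{align}
In particular, if $f_0$ is not constant and $\delta$ is small, both probabilities lie between $\exp(-Cn^{d+1})$ and $\exp(-cn^{d+1})$.
\end{theorem}

The last assertion holds because $f^{\rm inv}$ conserves the $L^2$ norm and $\bar f$ does not, so that $f^{\rm inv}\ne\bar f$.

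The next result shows that no other power of $n$ occurs. Let $\cS$ be the closure in $C^0_tH^{-s}$ of the set of paths $t\mapsto f_0\circ\Psi_t^{-1}$, where $\Psi$ is the flow of a smooth divergence free field $v(t,x)$.

\begin{theorem}\label{thm2}
Almost surely $f^n\in\cS$. For every flow $\Psi$ as above and all $\delta,\eps>0$, for all large $n$,
\begin{equation}\label{lower2}
\P\big(\|f^n-f_0\circ\Psi^{-1}\|_{C^0L^2}<\delta\big)\ge\exp(-n^{d+1+\eps}).
\end{equation}
Consequently, let $O\subset C^0_tH^{-s}$ be any open set whose closure does not contain $\bar f$. If $O\cap\cS=\emptyset$, then $\P(f^n\in O)=0$ for all $n$. Otherwise
\[
\P(f^n\in O)=\exp\big(-n^{d+1+o(1)}\big).
\]
\end{theorem}

The upper bound comes with a concentration inequality, whose two regimes meet at $\delta=1/n$.

\begin{theorem}\label{thm3}
For every $\psi\in C^\infty(\T^d)$ there is $c>0$ such that, for all large $n$, all $t\le T$ and all $\delta>0$,
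\[
\P\big(|\<f^n_t-\bar f_t,\psi\>|\ge\delta\big)\le3\exp\big(-c\min\{\delta^2n^{d+2},\,\delta\, n^{d+1}\}\big).
\]
\end{theorem}

The Gaussian scale $n^{-(d+2)/2}$ is optimal, see Remark \ref{rem:var}. We also obtain the cost of not mixing, jointly in $n$ and in the time horizon.

\begin{corollary}\label{cor}
Let $b=0$, let $f_0$ be non-constant and let $\delta>0$ be small. There are $c,C>0$ and $n_0$ such that, for all $n\ge n_0$ and all $T\ge1$,
\[
\exp(-Cn^{d+1}T)\le\P\Big(\sup_{t\le T}\|f^n_t-f_0\|_{L^2}<\delta\Big)\le\exp(-c\,n^{d+1}T).
\]
\end{corollary}

\subsubsection{Stochastic 2D Euler equations}

Now let $d=2$, let $f_0$ have zero mean and let $u^n=K*f^n$, where $K$ is the Biot--Savart kernel. By \cite[Theorems 2.10 and 2.15]{BFM}, equation \eqref{spde} has a unique bounded solution. It is probabilistically strong, and it is transported by a measure preserving flow of homeomorphisms. Here $\bar f$ solves the Navier--Stokes equations and $f^{\rm inv}$ is Yudovich's solution of the Euler equations.

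\begin{theorem}\label{thm4}
Theorems \ref{thm1} and \ref{thm2} hold for the stochastic 2D Euler equations, with $d+1=3$.
\end{theorem}

Thus the stochastic Euler equations follow the deterministic Euler equations, rather than Navier--Stokes, with probability between $\exp(-Cn^3)$ and $\exp(-cn^3)$. Theorem \ref{thm2} says that any other incompressible motion has the same cost, up to a factor $n^{o(1)}$ in the exponent. We do not remove this factor, and we do not identify a rate function.

\subsection{Relations with the existing literature}

\textit{Scaling limits and their fluctuations.} The limit \eqref{limit} goes back to \cite{Gal,FGL21}. Rates of convergence are given in \cite{FGL24,LT}, and applications to blow-up in \cite{FL,Agr}. The closest work to ours is \cite{GL}. For shell noises, the bound $q_n\lesssim n^{-d}$ and the exponential martingale inequality give \eqref{upper} with $n^d$ in place of $n^{d+1}$. We are not aware of an earlier upper bound with a higher power of $n$, or of a matching lower bound.

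\textit{Energy spectrum and mixing.} The closed equation for $\E|\hat f(k)|^2$ appears in \cite{Gal}, and is used in \cite{LTZ,Row,LT} to prove mixing and anomalous regularization. Negative Sobolev norms serve as Lyapunov functions for transport noise in \cite{GY,CM,GGM}. Section \ref{sec:upper} uses such a norm, adapted to the scale $n$. The additional point is that the quadratic variation of its martingale part is controlled by its dissipation. Exponential mixing for a fixed noise \cite{DKK,GY,LTZ} gives upper bounds on the probability of not mixing which are exponential in $T$. Corollary \ref{cor} shows that this order is attained.

\textit{Tools from other areas.} Large deviations of surface order are familiar in statistical mechanics \cite{Pis}. Lemma \ref{lem:pigeon} is the classical Cauchy--Schwarz bound for the return probability of a symmetric random walk; its link with metric entropy is the one used for Gaussian small balls in \cite{KL}. The iteration in Proposition \ref{prop:return} is modelled on KAM schemes. Lemma \ref{lem:jump} is the triple jump composition of Suzuki and Yoshida \cite{Suz,Yos}, and a similar device cancels noise in quantum control \cite{KLV}. Generating Fourier modes by Lie brackets is standard in the control of fluids \cite{AS}.

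\subsection{Notations and conventions}

We write $x\lesssim y$ if $x\le Cy$ with $C$ independent of $n$, and $x\sim y$ if also $y\lesssim x$. Throughout, $n$ is large. The Fourier basis is $e_k(x)=e^{2\pi ik\cdot x}$, and $(\F_t)$ is the filtration of $W^n$. We treat both equations together and write $f,u,W$ for $f^n,u^n,W^n$. In both cases there is a deterministic constant $U$ with
\[
\|f_t\|_{L^\infty}=\|f_0\|_{L^\infty},\qquad \|u_t\|_{L^\infty}+\|\nabla u_t\|_{L^1}\le U .
\]
For maps of the torus we set $\dd(X,Y)=\int_{\T^d}{\rm dist}(X(x),Y(x))\,\d x$. Flows are identified with their lifts to $\R^d$ whenever we subtract them.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:upper} proves the upper bounds and Section \ref{sec:lower} the lower bounds; the latter ends with some further remarks. Appendix \ref{app} contains three deterministic lemmas.

\section{Upper Bounds}\label{sec:upper}

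The noise acts on large scales only through the part of $f$ at frequencies of order $n$. In Section \ref{sec:spec} we show that this part is small with very high probability. In Section \ref{sec:conc} we deduce the concentration estimates.

\subsection{An estimate on the energy spectrum}\label{sec:spec}

Let $N=Rn$, where $R$ is a large constant. Set
\begin{gather*}
a(k)=\big(1+|k|^2/N^2\big)^{-1/2},\qquad \cD(f)=\sum_k|k|^2a(k)^3|\hat f(k)|^2,\\
\mathcal La(k)=4\pi^2\sum_lq_n(l)|P_lk|^2\big(a(k+l)-a(k)\big).
\end{gather*}
We write $a(D)$ for the Fourier multiplier with symbol $a$. For a divergence free field $g$, put
\[
\mathcal C(g,f)=2\<a(D)f,g\cdot\nabla f\>=\big\<[a(D),g\cdot\nabla]f,f\big\>.
\]

\begin{lemma}\label{lem:a}
If $R$ is large enough, then:
\begin{itemize}
\item[\rm(i)] $\mathcal La(k)\le-c|k|^2a(k)^3$ for all $k$, with $c>0$ independent of $n$;
\item[\rm(ii)] $|\mathcal C(g,f)|\lesssim\|f\|_{L^\infty}\|g\|_{L^2}\cD(f)^{1/2}$ if $\hat g$ is supported in the support of $q_n$;
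\item[\rm(iii)] $|\mathcal C(g,f)|\lesssim\|f\|_{L^\infty}^2\|\nabla g\|_{L^1}$ for all $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\<k\>=(N^2+|k|^2)^{1/2}$, so that $a(k)=N/\<k\>$.

(i) For $l$ in the support of $q_n$, Taylor's formula gives
\[
\frac{a(k+l)+a(k-l)}2-a(k)=-\frac N{2\<k\>^3}\Big(|l|^2-\frac{3(k\cdot l)^2}{\<k\>^2}+O(R^{-2}|l|^2)\Big).
\]
Let $\phi$ be the angle between $k\neq0$ and $l$. Then $|P_lk|^2=|k|^2\sin^2\phi$ and $(k\cdot l)^2\le\<k\>^2|l|^2\cos^2\phi$. The spherical averages of $\sin^2\phi\cos^2\phi$ and $\sin^2\phi$ have ratio $1/(d+2)\le1/4$. By convergence of Riemann sums, uniformly in the direction of $k$,
\[
\sum_lq_n(l)|l|^2\sin^2\phi\cos^2\phi\le\frac3{10}\sum_lq_n(l)|l|^2\sin^2\phi,\qquad \sum_lq_n(l)|l|^2\sin^2\phi\sim n^2 .
\]
For $R$ large we obtain $\mathcal La(k)\le-c\,n^2|k|^2N\<k\>^{-3}=-cR^{-2}|k|^2a(k)^3$.

(ii) The function $a$ is holomorphic and bounded by $2a(k)$ on the complex polydisc of centre $k$ and radius $c_d\<k\>$. Cauchy's estimates give $|\partial^\beta a(k)|\le2\beta!\,a(k)^2(c_dN)^{-|\beta|}$ for $|\beta|\ge1$. Expanding $a(k+l)-a(k)$ in powers of $l$,
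\[
[a(D),g\cdot\nabla]f=\sum_{|\beta|\ge1}\frac{(2\pi i)^{-|\beta|}}{\beta!}\,\partial^\beta g\cdot\nabla(\partial^\beta a)(D)f .
\]
Since $\|\partial^\beta g\|_{L^2}\le(Cn)^{|\beta|}\|g\|_{L^2}$ and $a^4\le a^3$, the $L^1$ norm of this series is at most a constant times $\|g\|_{L^2}\cD(f)^{1/2}\sum_\beta(C/R)^{|\beta|}$. The sum converges for $R$ large.

(iii) The operator $a(D)$ is the convolution on $\R^d$ with $A_N(z)=N^dA(Nz)$, where $A$ is a Bessel kernel and $|z||\nabla A(z)|$ is integrable. We have
\[
[a(D),g\cdot\nabla]f(x)=\int\nabla A_N(z)\cdot\big(g(x-z)-g(x)\big)f(x-z)\,\d z .
\]
The claim follows from $\|g(\cdot-z)-g\|_{L^1}\le|z|\,\|\nabla g\|_{L^1}$.
\end{proof}

\begin{proposition}\label{prop:D}
There are $c,C>0$, depending on $f_0$ only through $\|f_0\|_{L^\infty}$, such that
\[
\P\Big(\int_0^T\cD(f_t)\,\d t\ge C+x\Big)\le\exp(-c\,n^dx)\qquad\forall\,x\geq0 .
\]
\end{proposition}

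\begin{proof}
Regard \eqref{ito} as a linear equation with a given adapted drift $u$. Mollifying $u$ and $f_0$ in space preserves the bounds $U$ and $\|f_0\|_{L^\infty}$. The corresponding solutions converge in $L^2$, and $\cD$ is continuous on $L^2$. We may therefore assume that $f$ is smooth in space.

By \eqref{qn} and $P_l(k-l)=P_lk$, the contribution of the noise and of the Laplacian to the drift of $|\hat f(k)|^2$ is
\begin{equation}\label{spectrum}
4\pi^2\sum_lq_n(l)|P_lk|^2\big(|\hat f(k-l)|^2-|\hat f(k)|^2\big).
\end{equation}
Hence It\^o's formula gives
\[
\d\<f,a(D)f\>=\sum_k\mathcal La(k)|\hat f(k)|^2\,\d t-\mathcal C(u,f)\,\d t+\d Z,\qquad \d Z=-\mathcal C(\d W,f).
\]
We have $0\le\<f,a(D)f\>\le\|f_0\|_{L^2}^2$. Parts (i) and (iii) of Lemma \ref{lem:a} then yield $c\int_0^T\cD(f_t)\,\d t\le C+Z_T$. Part (ii) and $q_n\lesssim n^{-d}$ yield $[Z]_T\lesssim n^{-d}\int_0^T\cD(f_t)\,\d t$. For a small constant $c'>0$ it follows that
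\[
\frac c2\int_0^T\cD(f_t)\,\d t\le C+Z_T-c'n^d[Z]_T .
\]
To conclude, recall that $\P(Z_T-\lambda[Z]_T\ge y)\le e^{-2\lambda y}$ for $\lambda,y>0$.
\end{proof}

\subsection{Proofs of the concentration estimates}\label{sec:conc}

For a smooth function $\varphi(t,x)$, equation \eqref{ito} gives
\begin{equation}\label{mart}
M^\varphi_t:=\<f_t,\varphi_t\>-\<f_0,\varphi_0\>-\int_0^t\<f,\partial_t\varphi+u\cdot\nabla\varphi+\Delta\varphi\>\,\d r=\int_0^t\<f\nabla\varphi,\d W\>.
\end{equation}

\begin{proposition}\label{prop:M}
For all $\delta>0$,
\[
\P\Big(\sup_{t\le T}|M^\varphi_t|\ge\delta\Big)\le3\exp\big(-c\min\{\delta^2n^{d+2},\,\delta\, n^{d+1}\}\big).
\]
The constant $c$ depends on $\varphi$ only through $\sup_t\sum_l|l|^2|\hat\varphi_t(l)|$.
\end{proposition}

\begin{proof}
By \eqref{theta}, and taking $R$ large, $q_n(k)\lesssim n^{-d-2}|k|^2\mathbf 1_{|k|\le N}$. If $|k|\le N$, then for every $l$
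\[
|k|\le|l|+|k-l|\mathbf 1_{|k-l|\le2N}.
\]
Young's convolution inequality therefore gives
\[
\frac{\d}{\d t}[M^\varphi]_t\lesssim n^{-d-2}\sum_{|k|\le N}|k|^2\big|\widehat{f\nabla\varphi}(k)\big|^2\lesssim n^{-d-2}\big(1+\cD(f_t)\big).
\]
Take $x=\delta n$ in Proposition \ref{prop:D}. Outside an event of probability $\exp(-c\delta n^{d+1})$, we have $[M^\varphi]_T\lesssim n^{-d-2}(1+\delta n)$. By the exponential martingale inequality, the probability that this bound holds and $\sup_t|M^\varphi_t|\ge\delta$ is at most $2\exp(-c\delta^2n^{d+2}/(1+\delta n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\varphi$ solve $\partial_r\varphi+b\cdot\nabla\varphi+\Delta\varphi=0$ on $[0,t]$, with $\varphi_t=\psi$. Then $M^\varphi_t=\<f_t-\bar f_t,\psi\>$, and Proposition \ref{prop:M} applies.
\end{proof}

\begin{proof}[Proof of \eqref{upper}, for both equations]
The first expression in \eqref{mart} defines $M^\varphi$ for any weakly continuous path $f$ which starts at $f_0$ and is bounded by $\|f_0\|_{L^\infty}$. Let $(\varphi_i)$ be the real Fourier basis. We claim that there is $m$ such that
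\[
\max_{i\le m}\,\sup_{t\le T}|M^{\varphi_i}_t|\le1/m\quad\Longrightarrow\quad\|f-\bar f\|_{C^0H^{-s}}<\delta .
\]
Otherwise, take a counterexample for each $m$. By \eqref{mart}, each Fourier coefficient of these paths is asymptotically equi-Lipschitz in time. A subsequence thus converges in $C^0_tH^{-s}$, and the velocities converge uniformly. The limit is a bounded weak solution of \eqref{limit}, so it equals $\bar f$ by uniqueness. This is a contradiction. Now apply Proposition \ref{prop:M} to $\varphi_1,\dots,\varphi_m$.
\end{proof}

\begin{remark}\label{rem:var}
Let $b=0$, $k\neq0$ and $\hat f_0(k)\ne0$. Since $\E\hat f_t(k)=e^{-4\pi^2|k|^2t}\hat f_0(k)$, formula \eqref{spectrum} gives $\E|\hat f_t(k+l)|^2\gtrsim n^{-2}q_n(l)|P_lk|^2$ for $t\in[n^{-2},T]$. Using \eqref{spectrum} once more, for fixed $t>0$,
\[
{\rm Var}\,\hat f_t(k)\gtrsim n^{-2}\sum_lq_n(l)^2|P_lk|^4\sim n^{-d-2}.
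\]
So the Gaussian scale in Theorem \ref{thm3} is the right one.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

After some preliminaries, we show in Section \ref{sec:return} that the flow of the noise can be held near the identity on any set, at a bounded cost per cell and unit time. Section \ref{sec:walls} uses this to suppress the eddy viscosity, and Section \ref{sec:shear} produces macroscopic shears. The two constructions are combined in Section \ref{sec:proofs}.

\subsection{Preliminaries on the flow}

Let $\Phi_{t_0,t}$ be the flow of $\circ\,\d W$, and let $X_{t_0,t}$ be the flow of $u\,\d t+\circ\,\d W$. Both preserve Lebesgue measure, $\Phi$ consists of smooth diffeomorphisms, and $f_t=f_0\circ X_{0,t}^{-1}$. By the It\^o--Wentzell formula,
\begin{equation}\label{wentzell}
X_{t_0,t}=\Phi_{t_0,t}\circ Y_t,\qquad \partial_tY_t=\hat u_t(Y_t),\qquad \hat u_t=(D\Phi_{t_0,t})^{-1}\,u_t\circ\Phi_{t_0,t},\qquad Y_{t_0}=\id .
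\end{equation}
In particular $Y_t$ preserves Lebesgue measure.

We call $(n^2t,nx)$ the \emph{microscopic variables}. In them the torus is $\T^d_n=\R^d/n\Z^d$ and the drift is bounded by $U/n$. The noise has spatial covariance $\sum_kq_n(k)P_ke^{2\pi ik\cdot y/n}$, whose derivatives are all bounded uniformly in $n$. We use three standard facts in these variables. Below, $Q$ is a closed unit lattice cube and $\Phi_t=\Phi_{0,t}$.

\begin{itemize}
\item[(F1)] For all $m$ and $p\geq 2$, uniformly in $n$, $Q$ and $h\le1$,
\[
\E\sup_{t\le h}\|\Phi_t-\id\|_{C^m(Q)}^p\lesssim_{m,p}h^{p/2}.
\]
This follows from the moment estimates for derivatives of stochastic flows and Sobolev embedding \cite[Chapter 4]{Kun}. It remains true if we add a drift with bounded derivatives, and a parameter which is treated as an extra coordinate.
\item[(F2)] For a noise path $w$ on $[0,h]$, let $w^*(t)=w(h-t)-w(h)$. Then $w^*$ has the same law as $w$, and almost surely $\Phi_t(w^*)=\Phi_{h-t}(w)\circ\Phi_h(w)^{-1}$; see \cite{Kun}. In particular $\Phi_h^{-1}$ has the same law as $\Phi_h$.
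\item[(F3)] For $i<m$ and $\eta<1$, the unit ball of $C^m(Q)$ can be split into at most $\exp(C\eta^{-d/(m-i)})$ Borel sets of diameter $\eta$ in $C^i(Q)$; see \cite{KT}.
\end{itemize}

We write $w_1\cdot w_2$ for the concatenation of two paths. The \emph{flow of a path} is the flow at its final time.

\begin{lemma}\label{lem:pigeon}
Let $A$ be an event for the noise on $[0,h]$, partitioned into $\mathcal N$ events $A^i$. Define
\[
A'=\bigcup_i\{w_1\cdot w_2^*:\ w_1,w_2\in A^i\}.
\]
Then $A'$ is invariant under time reversal and $\P(A')\ge\P(A)^2/\mathcal N$. The flow of $w_1\cdot w_2^*$ is $\Phi_h(w_2)^{-1}\circ\Phi_h(w_1)$.
\end{lemma}

\begin{proof}
We have $(w_1\cdot w_2^*)^*=w_2\cdot w_1^*$. By independence and (F2), $\P(A')=\sum_i\P(A^i)^2$. Now use the Cauchy--Schwarz inequality, and (F2) for the last assertion.
\end{proof}

\subsection{Keeping the flow near the identity}\label{sec:return}

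This subsection is in microscopic variables. Let $\Gamma\subset\T^d_n$ be closed and nonempty, and let $\Gamma_\rho$ be its open $\rho$-neighbourhood. Let $\mathcal Q$ be the family of unit lattice cubes meeting $\Gamma_3$, and let $M$ be their number.

\begin{proposition}\label{prop:return}
For every $\kappa\in(0,1/4)$ there are $h,L,C>0$, independent of $n$ and $\Gamma$, with the following property. For each $j\ge0$, set $T_j=2h(2L)^j$. There is an event $A_j$ for the noise on $[0,T_j]$, with
\[
\P(A_j)\ge\exp(-CMT_j),
\]
on which:
\begin{itemize}
\item[\rm(a)] $|\Phi_{T_j}-\id|\le2^{-j}$ on $\Gamma_2$;
\item[\rm(b)] for every $t\le T_j$ we have $\Phi_t=\phi\circ F$, where $\phi,F$ are volume preserving diffeomorphisms with
\[
\|F-\id\|_{C^1(\Gamma_2)}\le\kappa,\qquad\sup|\phi-\id|\le\sqrt n,\qquad\sum_{Q\in\mathcal Q}\sup_Q|(D\phi)^{-1}-{\rm Id}|\le\kappa M .
\]
\end{itemize}
\end{proposition}

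\begin{proof}
Set $m=2d+2$ and define the rescaled norms
\begin{equation}\label{norm}
\nm F_{\nu,\rho}=\max_{0\le i\le m}\nu^{1-i}\sup_{\Gamma_\rho}|D^i(F-\id)| .
\end{equation}
Let $L$ be a large integer depending only on $d$, and let $\eta_0>0$ be such that $L\eta_0/\kappa$ is small. Put
\[
\mu=L^{1/(2d)}\ge2,\qquad\nu_j=16\mu^j,\qquad\eta_j=2^{-j}\eta_0,\qquad\rho_0=3,\qquad\rho_{j+1}=\rho_j-4/\nu_j .
\]
Note that $\rho_j\ge5/2$. We construct events $A_j$, invariant under time reversal, such that
\begin{equation}\label{ind}
\nm{\Phi_{T_j}}_{\nu_j,\rho_j}\le\eta_j\quad\text{on }A_j .
\end{equation}
This implies (a).

\emph{Step 1: the event $A_0$.} For a path on $[0,h]$ and $Q\in\mathcal Q$, let $N_Q$ be the least integer $N\ge1$ such that
\[
\|\Phi_h-\id\|_{C^{m+1}(Q)}\le N,\qquad\|\Phi_h^{-1}-\id\|_{C^{m+1}(Q+B_{N+1})}\le N,
\]
where $B_{N+1}$ is the ball of radius $N+1$. By (F1), (F2) and a union bound, $\P(N_Q>N)\lesssim_pN^{d-p}$ for every $p$. So all moments of $N_Q$ are bounded. Let $G$ be the event on which
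\[
\sup_{t\le h}\sup|\Phi_t-\id|\le\sqrt n,\qquad\sum_{Q\in\mathcal Q}\sup_{t\le h}\sup_Q|(D\Phi_t)^{-1}-{\rm Id}|\le\kappa M,\qquad\sum_{Q\in\mathcal Q}N_Q^{d(m+3)}\le C_1M .
\]
Since $\det D\Phi_t=1$, the inverse matrix is a polynomial in $D\Phi_t$. Hence (F1) and Markov's inequality give $\P(G)\ge1/2$, for $h$ small and $C_1$ large.

We partition $G$ as follows. First fix the sequence $(N_Q)_Q$; there are at most $2^{C_1M+1}$ possibilities. Then, for each $Q$, fix $\Phi_h|_Q$ up to an error $c\eta_0N_Q^{-m-2}$ in $C^m(Q)$. By (F3), the total number of pieces is at most $e^{CM}$.

Let $w_1,w_2$ lie in the same piece, and write $\Phi^i=\Phi_h(w_i)$. Then
\[
(\Phi^2)^{-1}\circ\Phi^1-\id=\int_0^1D(\Phi^2)^{-1}\big(\Phi^2+\theta(\Phi^1-\Phi^2)\big)\,(\Phi^1-\Phi^2)\,\d\theta .
\]
By the chain rule, its norm in $C^m(Q)$ is $\lesssim N_Q^{m+1}\,c\eta_0N_Q^{-m-2}$. For $c$ small, the event $A_0=G'$ given by Lemma \ref{lem:pigeon} therefore satisfies \eqref{ind}, and $\P(A_0)\ge e^{-CM}$.

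\emph{Step 2: from $A_j$ to $A_{j+1}$.} Let $A$ be the set of concatenations of $L$ paths in $A_j$, so that $\P(A)=\P(A_j)^L$. By Lemma \ref{lem:comp}(i), the flow $P$ of a path in $A$ satisfies
\begin{equation}\label{prod}
\nm P_{\nu_j,\rho_j-1/\nu_j}\le C_dL\eta_j .
\end{equation}
The same bound holds for $P^{-1}$, because $A_j$ is invariant under reversal. It also holds for the flow of any concatenation of $2L$ paths in $A_j$.

Cover $\Gamma_{\rho_j-3/\nu_j}$ by $O(M\nu_j^d)$ balls of radius $1/\nu_j$ centred in it. On a ball with centre $y$, consider the function
\[
z\mapsto\eta_j^{-1}\nu_j\,(P-\id)(y+z/\nu_j),\qquad|z|\le1 .
\]
By \eqref{prod} it is bounded in $C^1$ by $C_dL$. By the Arzel\`a--Ascoli theorem, a number of classes independent of $j$ suffices to fix it up to $c/(2\mu)$ in the supremum norm. Thus $A$ can be split into $\exp(CM\nu_j^d)$ pieces, such that the flows $P_1,P_2$ of two paths in the same piece satisfy
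\[
|P_1-P_2|\le c\,\eta_{j+1}/\nu_{j+1}\quad\text{on }\Gamma_{\rho_j-3/\nu_j}.
\]

Let $A_{j+1}=A'$. A path in $A_{j+1}$ is a concatenation of $2L$ paths in $A_j$, and its flow is $F=P_2^{-1}\circ P_1$. By \eqref{prod}, the map $P_2^{-1}$ is $2$-Lipschitz on each ball of radius $1/\nu_j$ centred in $\Gamma_{\rho_j-3/\nu_j}$. Hence on $\Gamma_{\rho_j-3/\nu_j}$
\[
|F-\id|\le2c\,\eta_{j+1}/\nu_{j+1},\qquad|D^mF|\le C_dL\eta_j\nu_j^{m-1}.
\]
Lemma \ref{lem:comp}(ii) now gives
\[
\nm F_{\nu_{j+1},\rho_{j+1}}\lesssim_d\big(c+L\mu^{1-m}\big)\eta_{j+1}=\big(c+L^{-1/(2d)}\big)\eta_{j+1}.
\]
For $c$ small and $L$ large, this is \eqref{ind} at level $j+1$.

\emph{Step 3: the probability.} By Lemma \ref{lem:pigeon}, $\P(A_{j+1})\ge\P(A_j)^{2L}\exp(-CM\nu_j^d)$. Since $\nu_j^d=16^dL^{j/2}$,
\[
\frac{-\log\P(A_j)}{(2L)^j}\le CM+CM\sum_{i\ge0}\frac{L^{i/2}}{(2L)^{i+1}}\lesssim M .
\]

\emph{Step 4: intermediate times.} Let $t\le T_j$ be a multiple of $2h$. Then $\Phi_t$ is a composition of flows of paths in $A_0,\dots,A_j$, with at most $2L$ factors from each level. By \eqref{ind},
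\[
\|\Phi_t-\id\|_{C^1(\Gamma_2)}\lesssim L\sum_i\eta_i=2L\eta_0,
\]
which is less than $\kappa$ by the choice of $\eta_0$. For general $t$, let $t'$ be the nearest multiple of $2h$. By (F2), $\Phi_t=\phi\circ\Phi_{t'}$, where $\phi=\Phi_{|t-t'|}(w)$ for some $w\in G$. This proves (b).
\end{proof}

\subsection{Suppression of the eddy viscosity}\label{sec:walls}

We return to macroscopic variables. We now build a grid of walls which moves with a given field $\tilde u$.

\begin{lemma}\label{lem:walls}
Let $\tilde u$ be a smooth, time independent, divergence free field with $\|\tilde u\|_{L^\infty}\le U+1$, and let $\Psi$ be its flow. Let $\tau\in(0,1]$ satisfy $\tau\|\nabla\tilde u\|_{L^\infty}\le1/2$. Let $\kappa\in(0,1/4)$ and $1/r\in\N$. For every $t_0$ there is an event independent of $\F_{t_0}$, of probability at least $\exp(-Cn^{d+1})$, on which for all $t\le\tau$
\begin{equation}\label{wall}
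\dd(X_{t_0,t_0+t},\Psi_t)\le C_0\Big(r+\kappa\tau+\int_0^t\|u_{t_0+t'}-\tilde u\|_{L^\infty}\,\d t'\Big)+o(1).
\end{equation}
Here $C_0$ depends only on $d$ and $U$, and $o(1)$ is deterministic and tends to zero as $n\to\infty$.
\end{lemma}

\begin{proof}
Take $t_0=0$ to simplify notation. The maps $\Psi_t^{\pm1}$ are $2$-Lipschitz on the time interval considered.

\emph{Step 1: labels and the event.} Choose a smooth nondecreasing staircase function on $\R$ as follows. It increases by $r$, with slope $O(rn)$, on each interval of length $1/n$ centred in $r\Z$. It is constant elsewhere, and differs from the identity by an $r$-periodic function bounded by $r$. Apply it to each coordinate to get a map $\ell:\R^d\to\R^d$, and set $\ell_t=\ell\circ\Psi_t^{-1}$. Let $\Lambda_t\subset\T^d$ be the support of $\nabla\ell_t$. Then
\[
\partial_t\ell_t+\tilde u\cdot\nabla\ell_t=0,\qquad|\nabla\ell_t|\lesssim rn,\qquad|z-\Psi_t(x)|\le2|\ell_t(z)-\ell(x)|+C_dr .
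\]
The $O(1/n)$-neighbourhoods of $\Lambda_t$ have volume $O(1/(rn))$.

In Proposition \ref{prop:return}, take the largest $j$ such that $T_j\le n/(2U+2)$. Then $T_j\sim n$ and $j\to\infty$. Cover $[0,\tau]$ by $O(n)$ consecutive blocks of length $T_j/n^2$. On the block starting at $t_1$, impose the event $A_j$ for $\Gamma=n\Lambda_{t_1}$. For this set $M\lesssim n^{d-1}/r$. The events are independent, so their intersection has probability at least $\exp(-Cn^{d+1})$. Throughout the block, $n\Lambda_t$ stays within distance $1/2$ of $\Gamma$.

\emph{Step 2: the noise does not change the labels.} Fix $t$ in the block. Let $F$ be the map in (b), written in macroscopic variables, and let $\omega\le\kappa$ be its maximal microscopic displacement on $\Gamma_2$. We claim that
\begin{equation}\label{labels}
|\ell_t\circ F-\ell_t|\lesssim r\omega\,\mathbf 1_{n^{-1}\Gamma_1},\qquad\text{hence}\qquad\|\ell_t\circ F-\ell_t\|_{L^1}\lesssim\omega/n .
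\end{equation}
On $n^{-1}\Gamma_1$ this follows from the bound on $\nabla\ell_t$. Next, $F^{-1}(\Lambda_t)\subset n^{-1}\Gamma_1$, because $F$ is injective and is $C^1$-close to the identity on $n^{-1}\Gamma_2$. So $\ell_t\circ F-\ell_t$ has zero gradient outside $n^{-1}\Gamma_1$. It vanishes at points $x$ of the boundary of this set, since the segment from $x$ to $F(x)$ avoids $\Lambda_t$. Every exterior point is joined to this boundary by an exterior segment, and the claim follows. At the end of the block we may take for $F$ the whole flow of the noise over the block, and then $\omega\le2^{-j}$ by (a).

\emph{Step 3: the effect of the drift.} Use \eqref{wentzell} from time $t_1$. Since $Y_t$ preserves measure,
\[
\big\|\partial_t\big(\ell_t\circ Y_t\big)\big\|_{L^1}\lesssim rn\int_{\Lambda_t}|\hat u_t-\tilde u|\,\d x .
\]
Writing $\Phi=\Phi_{t_1,t}=\phi\circ F$, we have
\[
|\hat u_t-\tilde u|\le U|(D\Phi)^{-1}-{\rm Id}|+\|u_t-\tilde u\|_{L^\infty}+\|\nabla\tilde u\|_{L^\infty}|\Phi-\id| .
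\]
On $\Lambda_t$ the last term is $O(n^{-1/2})$. Moreover $(D\Phi)^{-1}=(DF)^{-1}\,(D\phi)^{-1}\circ F$, and $F$ preserves volume and maps $\Lambda_t$ into $n^{-1}\Gamma_3$. So (b) gives
\[
\int_{\Lambda_t}|(D\Phi)^{-1}-{\rm Id}|\,\d x\lesssim\kappa|\Lambda_t|+\kappa Mn^{-d}\lesssim\frac\kappa{rn}.
\]
Therefore
\begin{equation}\label{drift}
\big\|\partial_t\big(\ell_t\circ Y_t\big)\big\|_{L^1}\le C_0\big(\kappa+\|u_t-\tilde u\|_{L^\infty}\big)+o(1).
\end{equation}

\emph{Step 4: summing over blocks.} We add the increments of $\ell_t\circ X_{0,t}$ in $L^1$, using that $X$ preserves measure. By \eqref{labels}, the $O(n)$ complete blocks contribute $O(2^{-j})=o(1)$ in total, in addition to the time integral of \eqref{drift}. In the last, incomplete block, $F$ contributes $O(1/n)$ by \eqref{labels}, and $\phi$ moves points by at most $n^{-1/2}$. The inequality $|z-\Psi_t(x)|\le2|\ell_t(z)-\ell(x)|+C_dr$ then gives \eqref{wall}.
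\end{proof}

\subsection{Production of macroscopic shears}\label{sec:shear}

A \emph{shear} is a field $\sigma(x)=p\,H(k\cdot x)$, where $k\in\Z^d\setminus\{0\}$, $p\in\R^d$ is orthogonal to $k$, and $H$ is a real trigonometric polynomial. Its flow is $\id+t\sigma$. The noise has no low modes, so we shall replace $\sigma$ by an oscillating shear, which is close to $\sigma$ outside thin layers of backflow. We first show that such fields can be generated from the modes of the noise.

We work in microscopic variables. A \emph{control} is a sequence of real divergence free fields $g_n(t,\lambda,y)$, $t,\lambda\in[0,1]$, with the following properties:
\begin{itemize}
\item they are piecewise constant in $t$, on a fixed subdivision;
\item they are polynomials in $\lambda$ of fixed degree, and vanish at $\lambda=0$;
\item they are bounded uniformly in $n$, and contain only modes $e^{2\pi ik\cdot y/n}$ with $|k|/n\in I$.
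\end{itemize}
All their derivatives in $(\lambda,y)$ are then bounded uniformly in $n$. Let $\cV$ be the set of sequences of fields $(V_n)$ for which there are $r\ge1$ and a control whose time-one flow has the Taylor expansion $\id+\lambda^rV_n+O(\lambda^{r+1})$, for all large $n$.

\begin{lemma}\label{lem:lie}
Let $k_n\in\Z^d$ with $k_n/n\to\zeta\ne0$, and let $p_n\in\mathbb C^d$ be bounded with $p_n\cdot k_n=0$. Then the real and imaginary parts of $p_ne^{2\pi ik_n\cdot y/n}$ belong to $\cV$.
\end{lemma}

\begin{proof}
Replacing $\lambda$ by a power of $\lambda$, any two elements of $\cV$ can be given the same $r$. Concatenating controls shows that $\cV$ is closed under sums. Rescaling $\lambda$ and reversing time shows that it is closed under multiplication by bounded real sequences. Taking group commutators shows that it is closed under Lie brackets.

Call $\zeta$ \emph{accessible} if the statement holds for $\zeta$. Every $\zeta$ with $|\zeta|\in I$ is accessible. Let $\zeta',\zeta''$ be accessible and linearly independent. The bracket of $p'e^{2\pi i\zeta'\cdot y}$ and $p''e^{2\pi i\zeta''\cdot y}$ is
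\[
2\pi i\big((p'\cdot\zeta'')p''-(p''\cdot\zeta')p'\big)\,e^{2\pi i(\zeta'+\zeta'')\cdot y}.
\]
Let $\perp$ denote a rotation by $\pi/2$ in the plane spanned by $\zeta',\zeta''$, and take $p'=\zeta'^\perp$. If $p''$ is orthogonal to this plane, the vector in brackets is $(\zeta'^\perp\cdot\zeta'')p''$. If $p''=\zeta''^\perp$, it is $(\zeta'^\perp\cdot\zeta'')(\zeta'+\zeta'')^\perp$. These vectors span the orthogonal complement of $\zeta'+\zeta''$, with coefficients which stay bounded under small perturbations of $\zeta',\zeta''$. Splitting $k_n=k_n'+k_n''$ accordingly, we find that $\zeta'+\zeta''$ is accessible.

It follows that if the sphere of radius $\rho$ is accessible, so is every $\zeta$ with $0<|\zeta|<2\rho$. Iterating this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:shear}
Let $\sigma$ be a shear and let $\tau,\eta,\eps>0$. There is a deterministic $t_n\lesssim1/n$ such that the following holds for every $t_0$. There is an event for the noise increments on $[t_0,t_0+t_n]$, of probability at least $\exp(-n^{d+1+\eps})$, on which
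\[
\dd(X_{t_0,t_0+t_n},\id+\tau\sigma)\le\eta,\qquad\sup_{t\le t_n}\dd(X_{t_0,t_0+t},\id)\le\tau\|\sigma\|_{L^\infty}+\eta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an oscillating shear.} Let $\chi$ be a Fej\'er kernel on the circle, with mean one, and set
\[
\sigma_n(x)=\sigma(x)\big(1-\chi(nk\cdot x)\big).
\]
For $t\le\tau$,
\[
\dd(\id+t\sigma_n,\id+t\sigma)\le\int_0^1\min\big\{\sqrt d,\ \tau\|\sigma\|_{L^\infty}\chi(z)\big\}\,\d z .
\]
We fix $\chi$ of degree so large that this is at most $\eta/2$.

From now on we use microscopic variables. The field $V_n(y)=\sigma_n(y/n)$ is a finite sum of modes whose frequencies converge to nonzero multiples of $k$. By Lemma \ref{lem:lie} it belongs to $\cV$. Let $g_n$ and $r$ be an associated control and order. Set $\lambda=n^{-\beta}$, where $0<\beta<1/(r+1)$ will be chosen at the end.

\emph{Step 2: cancelling the noise along one path.} For a noise path $w$ on $[0,1]$ and $\mu\in[0,1]$, let $S_t(\mu;w)$ be the flow of
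\[
g_n(t,\mu,\cdot)\,\d t+\mu^{r+1}\circ\d w ,
\]
and write $S=S_1$. It is smooth in $(\mu,y)$, and $S(\mu;w)=\id+\mu^rV_n+O(\mu^{r+1})$.

Choose $m>r$ with $\beta m>3$, and then $m'\ge m$ with $4d/m'<\beta$. By (F1) and a union bound over cubes, there is an event $G$ with $\P(G)\ge1/2$ on which all derivatives of $S_t-\id$ in $(\mu,y)$ up to order $m'$ are at most $n^{o(1)}$, uniformly in $t,\mu,y$. Since the Jacobian determinant is one, the same holds for the inverse maps. Lemma \ref{lem:jump} provides $J$, constants $c_i>0$ and signs $\epsilon_i$ such that, for $w\in G$,
\begin{equation}\label{word}
\sup\big|S(c_J\lambda;w)^{\epsilon_J}\circ\dots\circ S(c_1\lambda;w)^{\epsilon_1}-(\id+\lambda^rV_n)\big|\le n^{-3+o(1)} .
\end{equation}

\emph{Step 3: independent paths.} By (F3), we can split $G$ into at most $\exp(n^{d+\beta})$ pieces, on each of which all the maps $S(c_i\lambda;w)$ are fixed up to $n^{-3}$ in the supremum norm. Let $E$ be the most likely piece. All factors in \eqref{word} have Lipschitz constant $n^{o(1)}$. Hence \eqref{word} remains true if each factor uses its own path $w_i\in E$.

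Let $\mu=c_i\lambda$ and $\epsilon_i=1$. The factor $S(\mu;w_i)$ is the flow of the true noise over an interval of length $\mu^{2r+2}$, provided that on this interval
\[
\mu^{-r-1}W(\mu^{2r+2}t)=w_i(t)+\mathsf h(t),\qquad\mathsf h(t)=\mu^{-r-1}\int_0^tg_n(t',\mu,\cdot)\,\d t',\qquad t\in[0,1].
\]
The left-hand side has the law of the noise on $[0,1]$. By \eqref{theta}, $q_n\gtrsim n^{-d}$ on the modes of $g_n$. So the Cameron--Martin norm of $\mathsf h$ satisfies $\|\mathsf h\|^2\lesssim n^d\lambda^{-2r-2}$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[
\P(E+\mathsf h)\ge\P(E)^2e^{-\|\mathsf h\|^2}\ge\exp\big(-Cn^{d+(2r+2)\beta}\big).
\]
If $\epsilon_i=-1$, we use the time reversal of this event, which has the same probability.

Imposing these $J$ events in succession defines a \emph{cycle}, of duration $O(\lambda^{2r+2})$. During a cycle, the displacement of $\Phi$ and the norms of $(D\Phi)^{\pm1}$ are $n^{o(1)}$. The drift is bounded by $U/n$, so by \eqref{wentzell} it changes the flow by at most $n^{-1+o(1)}\lambda^{2r+2}$. Over one cycle, the flow $X$ is therefore
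\begin{equation}\label{cycle}
\id+\lambda^rV_n+O(\lambda^{r+1}/n)\qquad\text{uniformly on }\T^d_n .
\end{equation}

\emph{Step 4: repetition.} Impose $\lfloor\tau n\lambda^{-r}\rfloor$ consecutive cycles. Their total duration is $O(n)$, which is $O(1/n)$ in macroscopic time. Their joint probability is at least $\exp(-Cn^{d+1+(3r+2)\beta})$. We choose $\beta$ with $(3r+2)\beta<\eps$.

The field $V_n$ is orthogonal to $k$, and is a uniformly Lipschitz function of $k\cdot y$. By \eqref{cycle}, the quantity $k\cdot y$ changes by $O(\lambda)$ over all cycles together. After $i$ cycles the flow is thus $\id+i\lambda^rV_n+O(n\lambda)$. In macroscopic variables the error is $O(\lambda)=o(1)$. Within a cycle, points move by $n^{-1+o(1)}$ in macroscopic variables. Together with Step 1 this proves the lemma.
\end{proof}

\subsection{Proofs of the lower bounds}\label{sec:proofs}

We use macroscopic variables. Let $v$ be a smooth divergence free field on $[0,T]\times\T^d$.

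\begin{proposition}\label{prop:step}
For every $\theta\in(0,1/4)$ and all small enough $\tau>0$, the following holds for large $n$, uniformly in $t_0\le T$. Consider the event
\begin{equation}\label{step}
\sup_{t\le\tau}\dd(X_{t_0,t_0+t},\id)\le\theta,\qquad\dd(X_{t_0,t_0+\tau},\id+\tau z)\le C_1\theta\tau,
\end{equation}
where $C_1$ depends only on $d$ and $U$. Its conditional probability given $\F_{t_0}$ is:
\begin{itemize}
\item[\rm(i)] at least $\exp(-Cn^{d+1})$, if $z=u_{t_0}$;
\item[\rm(ii)] at least $\exp(-n^{d+1+\eps})$, for any fixed $\eps>0$, if $z=v_{t_0}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:vel}, the possible values of $u_{t_0}$ lie in a compact subset of $C^0$. So do those of $v_{t_0}$. We can thus choose divergence free trigonometric polynomials $\tilde u,\tilde v$ within $\theta$ of $u_{t_0},v_{t_0}$ in $C^0$, in an $\F_{t_0}$-measurable way, from a fixed finite family. We condition on $\F_{t_0}$. The constants in $O(\cdot)$ below may depend on the family, but not on $\tau$.

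(i) Apply Lemma \ref{lem:walls} with $\kappa=\theta$ and $r\le\theta\tau$. Using only $\|u_t-\tilde u\|_{L^\infty}\le2U+1$, estimate \eqref{wall} gives $\dd(X_{t_0,t_0+t},\id)=O(\tau)$ for $t\le\tau$. Lemma \ref{lem:vel} then improves the bound on the drift to
\[
\|u_{t_0+t}-\tilde u\|_{L^\infty}\le\theta+O(\tau^{1/3}).
\]
Insert this in \eqref{wall} and use $\Psi_\tau=\id+\tau\tilde u+O(\tau^2)$. For $\tau$ small we obtain \eqref{step}.

(ii) The field $\tilde v-\tilde u$ is a finite sum of shears; for its constant part, use the coordinate directions and $d\ge2$. Apply Lemma \ref{lem:shear} to each of them in turn, with $\eta=\tau^2$ and with $\eps/2$ in place of $\eps$. The shear maps are Lipschitz and $X$ preserves measure. So after a time $O(1/n)$ the flow is within $O(\tau^2)$ of $\id+\tau(\tilde v-\tilde u)$ in the distance $\dd$, and it has stayed within $O(\tau)$ of the identity. From that time on, apply Lemma \ref{lem:walls} as in (i). At time $t_0+\tau$, the flow is within $C_1\theta\tau$ of $\id+\tau v_{t_0}$.
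\end{proof}

\begin{proof}[Proof of \eqref{lower} and \eqref{lower2}, for both equations]
For \eqref{lower}, let $v$ be the velocity of $f^{\rm inv}$, let $\Psi$ be its flow, and use part (i) of Proposition \ref{prop:step}. For \eqref{lower2}, let $v$ and $\Psi$ be the given field and flow, and use part (ii) with $\eps/2$. Take $T/\tau\in\N$ and $t_i=i\tau$. By successive conditioning, the event that \eqref{step} holds for every $t_0=t_i<T$ has the required probability.

On this event, put $D_i=\dd(X_{0,t_i},\Psi_{t_i})$. The field $v$ is continuous, so for $\tau$ small
\[
D_{i+1}\le D_i+\tau\int_{\T^d}|z\circ X_{0,t_i}-v_{t_i}\circ\Psi_{t_i}|\,\d x+(C_1+1)\theta\tau .
\]
In case (i), Lemma \ref{lem:vel} bounds the integral by $C\gamma(D_i)$, where $\gamma(x)=x\log(e+1/x)$. In case (ii) the same bound holds because $v$ is Lipschitz. Thus $D_i$ is bounded by the solution at time $T$ of
\[
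\dot x=C\gamma(x)+(C_1+1)\theta,\qquad x(0)=0 .
\]
By Osgood's lemma this tends to zero with $\theta$. Using also the first bound in \eqref{step}, we can make $\sup_{t\le T}\dd(X_{0,t},\Psi_t)$ as small as we wish.

Finally, $\|f_t-f_0\circ\Psi_t^{-1}\|_{L^2}=\|f_0-f_0\circ\Psi_t^{-1}\circ X_{0,t}\|_{L^2}$. The maps $\Psi_t^{-1}$ are equicontinuous and all maps preserve measure. Approximating $f_0$ in $L^2$ by continuous functions, we see that this norm is less than $\delta$ for all $t\le T$, once $\theta$ is small.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm4}]
It remains to check that $f^n\in\cS$ almost surely. Use \eqref{wentzell} with $t_0=0$. By the Wong--Zakai theorem for flows \cite[Section 5.7]{Kun}, $\Phi$ is almost surely a uniform limit of flows of smooth divergence free fields. So is $Y$, by mollification of the divergence free, log-Lipschitz field $\hat u$. A composition of two such flows is again one, and therefore $f^n\in\cS$. The last assertion of Theorem \ref{thm2} follows from this, \eqref{upper} and \eqref{lower2}.
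\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the lower bound, take the static labels $\ell$ from the proof of Lemma \ref{lem:walls}, with $\tilde u=0$. Apply Proposition \ref{prop:return} once, with $\Gamma=n\Lambda_0$, $\kappa=1/5$ and $n^2T\le T_j\le2Ln^2T$. The event has probability at least $\exp(-Cn^{d+1}T/r)$. On it, (b) and the pointwise bound in \eqref{labels} give $\sup|X_{0,t}-\id|\lesssim r+n^{-1/2}$ for all $t\le T$. It suffices to take $r$ small depending on $\delta$ and $f_0$.

For the upper bound, choose a smooth $\varphi$ with $\<f_0,\Delta\varphi\>=1$. If $f$ stays within a small distance $\delta$ of $f_0$, then \eqref{mart} forces $|M^\varphi_{i+1}-M^\varphi_i|\ge1/2$ for every integer $0\le i\le T-1$. By Proposition \ref{prop:M}, applied from time $i$, each of these events has conditional probability at most $\exp(-cn^{d+1})$ given $\F_i$.
\end{proof}

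\subsection{Further remarks and future directions}

\begin{remark}
The speed $n^{d+1}$ is an inviscid phenomenon. Suppose that a molecular diffusion $\nu\Delta$, with fixed $\nu>0$, is added to \eqref{spde}. The energy balance then bounds $\int_0^T\cD(f_t)\,\d t$ by a deterministic constant. The proof of Proposition \ref{prop:M} gives the bound $2\exp(-c_\nu\delta^2n^{d+2})$ for every $\delta$.
\end{remark}

\begin{remark}
Section \ref{sec:lower} uses only that the microscopic covariance has bounded derivatives, and that $q_n\gtrsim n^{-d}$ on an annulus of radius comparable to $n$. Both hold for the noises of \cite{GL}. So \eqref{lower} and \eqref{lower2} hold for those noises too. In particular they apply to neighbourhoods of paths in $\cS$ on which the rate function of \cite{GL} is infinite.
\end{remark}

The main question we leave open is whether an LDP holds at speed $n^{d+1}$. The two constructions suggest a rate function made of a surface term, paid by discontinuities which persist in time, and a transport term, linear in the displacement. A first step would be to remove the $\eps$ in \eqref{lower2}. The obstacle is that Lemma \ref{lem:pigeon} relies on reversibility, which is lost in the presence of a shear.

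\appendix
\section{Some Technical Lemmas}\label{app}

The first lemma concerns the norms \eqref{norm}.

\begin{lemma}\label{lem:comp}
There are $c,C>0$, depending only on $d$ and $m$, such that:
\begin{itemize}
\item[\rm(i)] if $\nm{F_i}_{\nu,\rho}\le\eta$ for $i\le l$ and $l\eta\le c$, then $\nm{F_l\circ\dots\circ F_1}_{\nu,\rho-1/\nu}\le Cl\eta$;
\item[\rm(ii)] $\nm F_{\nu,\rho-1/\nu}\le C\big(\nu\sup_{\Gamma_\rho}|F-\id|+\nu^{1-m}\sup_{\Gamma_\rho}|D^mF|\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Conjugating by a dilation, we may assume $\nu=1$. Then (ii) is the usual interpolation inequality on unit balls. For (i), let $G_i=F_i\circ\dots\circ F_1$ and write
\[
G_i-\id=(G_{i-1}-\id)+(F_i-\id)\circ G_{i-1}.
\]
As long as $\nm{G_{i-1}}_{1,\rho-1}\le1$, the map $G_{i-1}$ sends $\Gamma_{\rho-1}$ into $\Gamma_\rho$. By the chain rule, the last term then has norm at most $C\eta$. We conclude by induction, with $c=1/C$.
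\end{proof}

\begin{lemma}\label{lem:jump}
Let $1\le r<m$ be integers. There are $J\in\N$, $c_1,\dots,c_J>0$, signs $\epsilon_1,\dots,\epsilon_J$ and $C>0$ with the following property. Let $S(\mu)$, $\mu\in[0,1]$, be a smooth family of volume preserving diffeomorphisms with $S(\mu)=\id+\mu^rV+O(\mu^{r+1})$, where $V\cdot\nabla V=0$. Suppose that the derivatives of $S-\id$ in $(\mu,y)$ up to order $m$ are bounded by $B\ge1$. Then, for $\lambda\le1/\max_i c_i$,
\[
\sup\big|S(c_J\lambda)^{\epsilon_J}\circ\dots\circ S(c_1\lambda)^{\epsilon_1}-(\id+\lambda^rV)\big|\le CB^C\lambda^m .
\]
\end{lemma}

\begin{proof}
The maps $\id+tV$ form a one-parameter group. Set $S^{r+1}=S$. Suppose that for some $j>r$
\[
S^j(\lambda)=\id+\lambda^rV+\lambda^jE+O(\lambda^{j+1}).
\]
Put $\alpha=(2-2^{r/j})^{-1/r}$ and $\beta=2^{1/j}\alpha$, so that $2\alpha^r-\beta^r=1$ and $2\alpha^j-\beta^j=0$. Each factor below is $\id+O(\lambda)$, so the terms of order $j$ involving $E$ simply add up:
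\[
S^{j+1}(\lambda):=S^j(\alpha\lambda)\circ S^j(\beta\lambda)^{-1}\circ S^j(\alpha\lambda)=\id+\lambda^rV+O(\lambda^{j+1}).
\]
Thus $S^m$ is a composition of the required form, and it agrees with $\id+\lambda^rV$ up to order $m-1$ in $\lambda$. Its $m$-th derivative in $\lambda$ is bounded by a polynomial in $B$, by the chain rule and $\det DS=1$. Taylor's formula concludes the proof.
\end{proof}

\begin{lemma}\label{lem:vel}
For a measure preserving homeomorphism $X$, let $u^X=b$ in the linear case and $u^X=K*(f_0\circ X^{-1})$ in the Euler case. The fields $u^X$ are uniformly bounded and uniformly log-Lipschitz. With $\gamma(x)=x\log(e+1/x)$,
\[
\|u^X-u^Y\|_{L^\infty}\lesssim\dd(X,Y)^{1/3},\qquad\int_{\T^d}|u^X\circ X-u^Y\circ Y|\,\d x\lesssim\gamma\big(\dd(X,Y)\big).
\]
\end{lemma}

\begin{proof}
The linear case is immediate. In the Euler case $u^X(x)=\int K(x-X(y))f_0(y)\,\d y$, and we recall from \cite[Chapter 2]{MP} that
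\[
\int|K(x-y)-K(x-y')|\,\d x\lesssim\gamma({\rm dist}(y,y')).
\]
This gives the log-Lipschitz bound. By Fubini's theorem and the concavity of $\gamma$, it also bounds both $\|u^X-u^Y\|_{L^1}$ and $\|u^Y\circ X-u^Y\circ Y\|_{L^1}$ by $C\gamma(\dd(X,Y))$. This proves the second estimate.

For the first, write $K=K_1+K_2$ with $\|K_1\|_{L^1}\lesssim\eta$ and $\|\nabla K_2\|_{L^\infty}\lesssim\eta^{-2}$. Then $\|u^X-u^Y\|_{L^\infty}\lesssim\eta+\eta^{-2}\dd(X,Y)$, and we take $\eta=\dd(X,Y)^{1/3}$.
\end{proof}

\end{document}
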